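\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{Faces of $4$-critical triangle-free toroidal graphs,\\ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvořák and Pekárek determined the possible face lengths of a $4$-critical triangle-free graph drawn in the torus, and showed that such a graph has at least seven $4$-faces and representativity at least two. Their proof rests on a computer enumeration of irreducible graphs. We prove the whole theorem by hand. We allow the identification of opposite vertices of a $4$-face to create non-contractible triangles, and show by a counting argument that a $4$-critical triangle-free toroidal graph on $n$ vertices has at least $2n-2$ edges. This also removes the need for the description of critical graphs in a disk used in the original proof.
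\end{abstract}

\section{Introduction}

A graph is \emph{$4$-critical} if it is not $3$-colorable but all its proper subgraphs are. By the theorem of Grötzsch~\cite{grotzsch}, no triangle-free planar graph is $4$-critical. In the projective plane, Youngs~\cite{youngs} showed that non-bipartite quadrangulations are not $3$-colorable, and Gimbel and Thomassen~\cite{gimbel} proved that there are no other triangle-free obstructions. On a general surface, Dvořák, Král', and Thomas~\cite{dkt} showed that a $4$-critical triangle-free graph without non-contractible $4$-cycles has only boundedly many faces of length other than four, each of bounded length.

For the torus, two extreme cases were settled first. One is that of graphs with no short contractible cycles.

\begin{theorem}[Thomassen~\cite{thomassen}]\label{thm-thomassen}
A graph drawn in the torus with no contractible cycle of length at most four is $3$-colorable.
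\end{theorem}

The other is that of graphs with no odd faces. Let $I_4$ be the Cayley graph of $\mathbb{Z}_{13}$ with generators $\pm1$ and $\pm5$. It has exactly thirteen $4$-cycles, and they are the faces of its unique drawing as a quadrangulation of the torus.

\begin{theorem}[Král' and Thomas~\cite{kt}]\label{thm-kt}
A triangle-free graph drawn in the torus with all faces bounded by even walks is $3$-colorable if and only if it has no subgraph isomorphic to $I_4$.
\end{theorem}

Write $S(G)$ for the multiset of those face lengths of $G$ that are at least five. The \emph{representativity} of $G$ is the least number of points in which a non-contractible closed curve meets $G$. The subject of this paper is the following result, on which the later characterization of all $4$-critical triangle-free toroidal graphs~\cite{dp2} builds.

\begin{theorem}[Dvořák and Pekárek~\cite{dp}]\label{thm-main}
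Let $G$ be a $4$-critical triangle-free graph drawn in the torus. Then either $S(G)=\emptyset$ and $G=I_4$, or $S(G)$ is one of
$$\{5,5\},\quad\{7,5\},\quad\{6,5,5\},\quad\{5,5,5,5\}.$$
Moreover, $G$ has at least seven $4$-faces, and its representativity is at least $2$.
\end{theorem}

The proof in~\cite{dp} identifies opposite vertices of $4$-faces for as long as no triangle arises. The graphs in which this is no longer possible are listed by a computer search. The identifications are then undone, using results of~\cite{dkt,thomassen} on critical plane graphs with a precolored cycle of length up to nine. We know of no proof that avoids the search.

Our proof uses neither the list (which we do not reprove) nor these results on precolored cycles. It depends on three coloring theorems, all of which the original proof needs as well: Theorems~\ref{thm-thomassen} and~\ref{thm-kt}, and Grötzsch's theorem in the form of Theorem~\ref{thm-grotzsch} below.

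\subsection{Counting edges in the presence of triangles}

For a graph $X$, let
$$\rho(X)=2|V(X)|-|E(X)|.$$
By Euler's formula, a $2$-cell drawing of $G$ in the torus satisfies $\sum_f(|f|-4)=2\rho(G)$, where $f$ runs over the faces. In view of Theorem~\ref{thm-kt}, the list of multisets in Theorem~\ref{thm-main} therefore comes down to one inequality.

\begin{theorem}\label{thm-density}
Every $4$-critical triangle-free graph $G$ drawn in the torus satisfies $\rho(G)\le2$.
\end{theorem}

Call a graph \emph{admissible} if it is drawn in the torus and has no contractible triangle. Among admissible graphs, the identifications do not have to stop when a triangle appears. Theorem~\ref{thm-density} is false for admissible graphs in general: the Moser spindle has $\rho=3$ and an admissible drawing. However, the triangles created by an identification at a vertex of degree three all share an edge, and this is enough.

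\begin{theorem}\label{thm-triangle}
Let $T$ be a triangle in an admissible graph $G$, and suppose that the triangles of $G$ homotopic to $T$ have a common edge. If $G$ is not $3$-colorable, then it has a subgraph $X\supseteq T$ with $\rho(X)\le2$.
\end{theorem}

To pass from a dense subgraph to the whole graph, we use the next lemma. A set $W\subseteq V(G)$ is \emph{flat} if all cycles of $G[W]$ are contractible.

\begin{lemma}\label{lemma-flat}
In a $4$-critical admissible graph, every non-empty flat set $W$ is incident with at least $2|W|+1$ edges.
\end{lemma}

We prove Lemma~\ref{lemma-flat} in Section~\ref{sec-defl} and Theorem~\ref{thm-triangle} in Section~\ref{sec-tri}. Section~\ref{sec-small} is needed only for the bound on the number of $4$-faces. Theorems~\ref{thm-density} and~\ref{thm-main} follow in Section~\ref{sec-final}.

Several ingredients are borrowed. The identification in $4$-faces is classical. Lemmas~\ref{lemma-defl}, \ref{lemma-keep}, and~\ref{lemma-cover}, including the idea of letting a coloring choose the identification, come from~\cite{dp}; we include their short proofs. Bounding a linear function of the numbers of vertices and edges follows Kostochka and Yancey~\cite{ky}, and the argument about two crossing paths in Section~\ref{sec-tri} adapts a well-known planar lemma, see~\cite{bkly}.

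\section{Preliminaries}

All graphs are simple. Recall that a $4$-critical graph is $2$-connected, has minimum degree at least three, and has no vertex whose neighborhood is contained in that of another vertex. Homotopy means free homotopy of unoriented curves. We use the following standard facts about the torus.
\begin{itemize}
\item A simple closed curve is contractible if and only if it is null-homologous (over $\mathbb{Z}$, or modulo $2$). It then bounds an open disk, its \emph{inside}.
\item Two non-contractible simple closed curves are homotopic if they are disjoint, or if they meet in just one point and do not cross there. If they meet in just one point and cross there, they are not homotopic.
\item For each non-contractible simple closed curve $\gamma$, there is a cylinder covering the torus in which a non-contractible simple closed curve lifts to a closed curve exactly when it is homotopic to $\gamma$. In particular, a graph whose non-contractible cycles are all homotopic is planar.
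\item If a connected graph has a non-contractible cycle and its drawing is not $2$-cell, then one face is an annulus and the others are disks.
\end{itemize}

For a connected plane graph $X$, Euler's formula reads
\begin{equation}\label{eq-euler}
\sum_f(|f|-4)=2\rho(X)-8.
\end{equation}
Applying it to each component, we get the following.

\begin{observation}\label{obs-planar}
A non-empty planar graph $X$ with at most one triangle has $\rho(X)\ge4$, unless it is $K_1$, $K_2$, or $K_3$. In any case, $\rho(X)\ge2$.
\end{observation}

\begin{theorem}[Grötzsch~\cite{grotzsch}; see~\cite{bkly} for a short proof]\label{thm-grotzsch}
If the outer face of a triangle-free plane graph is bounded by a cycle of length at most five, then every $3$-coloring of this cycle extends to the whole graph.
\end{theorem}

An edge $e$ of a graph $G$ is \emph{essential} if $G-e$ is $3$-colorable and $G$ is not.

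\begin{corollary}\label{cor-short}
Let $G$ be drawn in a surface with no contractible triangle. Then no essential edge lies in an open disk bounded by a cycle of length at most five.
\end{corollary}
\begin{proof}
If $e$ were such an edge, we could color the graph outside the disk as in a $3$-coloring of $G-e$, and extend the coloring into the disk by Theorem~\ref{thm-grotzsch}.
\end{proof}

Thus every contractible $4$-cycle of a $4$-critical admissible graph bounds a face. By Theorem~\ref{thm-thomassen}, every such graph has a $4$-face.

\section{Deflations of critical graphs}\label{sec-defl}

Let $f$ be a $4$-face of an admissible graph $G$, bounded by a cycle $v_1v_2v_3v_4$ in which $v_1$ and $v_3$ are non-adjacent. Draw an arc from $v_1$ to $v_3$ across $f$, contract it to a vertex $u$, and keep one edge from each pair of parallel edges. Following~\cite{dp}, we call the result a \emph{deflation}; we denote it by $G/v_1v_3$. If $G$ is not $3$-colorable, then neither is $G/v_1v_3$.

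A \emph{link} from $v_1$ to $v_3$ is a path of length three between them whose inner vertices are not on $f$. We regard a link as a simple closed curve by adding the arc across $f$. Every triangle of $G/v_1v_3$ comes from a triangle of $G$ or from a link, and is homotopic to it.

\begin{lemma}\label{lemma-defl}
If each of the paths $v_1v_2v_3$ and $v_1v_4v_3$ contains an essential edge, then $G/v_1v_3$ is admissible.
\end{lemma}
\begin{proof}
A contractible link $P$ has one of $v_2$ and $v_4$ inside it, say $v_2$. Then the path $v_1v_2v_3$ runs inside the $5$-cycle formed by $P$ and $v_1v_4v_3$, contrary to Corollary~\ref{cor-short}.
\end{proof}

\begin{lemma}\label{lemma-keep}
Let $G$ be a $4$-critical admissible graph, $f$ a $4$-face, and $w$ a vertex not on $f$. The vertices of $f$ can be labelled so that $G/v_1v_3$ has a $4$-critical admissible subgraph $H$ containing both $u$ and $w$.
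\end{lemma}
\begin{proof}
In a $3$-coloring of $G-w$, two opposite vertices of $f$ have the same color. Call them $v_1$ and $v_3$, and let $H$ be any $4$-critical subgraph of $G/v_1v_3$. It is admissible by Lemma~\ref{lemma-defl}. It contains $w$ because $G/v_1v_3-w$ is $3$-colorable, and it contains $u$ because $G$ is $4$-critical.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma-flat}]
Let $\mu_G(W)$ be the number of edges of $G$ incident with $W$, minus $2|W|$. Choose a counterexample, so $\mu_G(W)\le0$, with $|V(G)|$ minimum and subject to that with $|W|$ minimum. Clearly $|W|\ge2$. If $x\in W$ has $d$ neighbors outside $W$, then
$$0\ge\mu_G(W)=\mu_G(W\setminus\{x\})+d-2\ge d-1.$$
Hence every vertex of $W$ has at most one neighbor outside $W$, and at least two in $W$.

Let $f$ be a $4$-face. Suppose that all of $W$ lies on $f$. Since $G[W]$ is triangle-free, it is then a $4$-cycle whose vertices have degree three in $G$. As even cycles are $2$-choosable, a $3$-coloring of $G-W$ would extend to $G$. So some $w\in W$ is not on $f$, and we take $H\subseteq G/v_1v_3$ as in Lemma~\ref{lemma-keep}. Define two sets:
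\begin{itemize}
\item $W_1$ consists of the vertices of $H$ all of whose preimages belong to $W$;
\item $W_2$ consists of the vertices of $W\setminus\{v_1,v_3\}$ that are not in $H$.
\end{itemize}
The set $W_1$ contains $w$, and it is flat in $H$. Indeed, if $u\in W_1$, then $v_1$, $v_3$, and at least one of $v_2,v_4$ belong to $W$, so every cycle of $H[W_1]$ is homotopic to a closed walk in $G[W]$. By minimality, $\mu_H(W_1)\ge1$, and $\mu_G(W_2)$ is at least the number of components of $G[W_2]$.

The edges of $G$ incident with $W$ include those incident with $W_2$, and in addition one preimage of each edge of $H$ incident with $W_1$. If $v_1,v_3\notin W$, then $|W|=|W_1|+|W_2|$, and we get $\mu_G(W)\ge1$. So we can assume $v_1\in W$, and then $|W|=|W_1|+|W_2|+1$.

Each $v_j\in\{v_2,v_4\}\setminus W_2$ supplies one more edge incident with $W$. If $uv_j$ is an edge of $H$ incident with $W_1$, this is its second preimage; otherwise, it is $v_1v_j$. Writing $k=|W_2\cap\{v_2,v_4\}|$, we conclude that
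$$0\ge\mu_G(W)\ge\mu_H(W_1)+\mu_G(W_2)-2+(2-k)\ge1+\mu_G(W_2)-k.$$
Thus $G[W_2]$ has fewer than $k$ components. This means that $k=2$ and that $G[W_2]$ contains a path $P$ from $v_2$ to $v_4$.

Close $P$ by an arc across $f$. The resulting curve is homotopic to the cycle formed by $P$ and $v_2v_1v_4$, which lies in $G[W]$. Hence the curve is contractible, and it separates $v_1$ from $v_3$. The connected graph $H-u$ is disjoint from the curve, so one of $v_1$ and $v_3$ has no neighbor in $H-u$. But then $H$ is isomorphic to a proper subgraph of $G$, a contradiction.
\end{proof}

\begin{corollary}\label{cor-flat}
Let $G=H\cup X$ be drawn in the torus, where $H$ is $4$-critical and admissible, and suppose that $V(G)\setminus V(X)$ is flat. If $G-V(X)$ has $k$ components, then $\rho(G)\le\rho(X)-k$. Moreover, $\rho(G)<\rho(X)$ unless $G=X$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lemma-flat} in $H$ to each component of $G-V(X)$. If $k=0$ and $G\ne X$, then $G$ has the same vertices as $X$ and more edges.
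\end{proof}

Note that $V(G)\setminus V(X)$ is flat whenever $X$ contains two non-contractible cycles that are not homotopic. This is the case if $X$ is non-planar, or if its drawing is $2$-cell.

\begin{lemma}\label{lemma-cover}
Each vertex of a $4$-critical admissible graph lies on a $4$-face.
\end{lemma}
\begin{proof}
Let $G$ be a smallest counterexample, with a vertex $w$ on no $4$-face. Choose a $4$-face $f$ and take $H$ as in Lemma~\ref{lemma-keep}. By minimality, $w$ lies on a $4$-face of $H$. The boundary of this face does not come from a $4$-cycle of $G$, since that cycle would bound a face of $G$. So it comes from a path $v_1xyzv_3$ with $x,z\notin\{v_2,v_4\}$, and by symmetry $y\ne v_2$. Adding $v_1v_2v_3$, we obtain a contractible $6$-cycle $K$ through $w$.

The cycle $K$ does not bound a face, as otherwise $v_2$ would have degree two. Let $D$ be the plane graph formed by $K$ and its inside. Either $K$ has a chord in $D$, or Lemma~\ref{lemma-flat} applies to the vertices inside $K$; in both cases $\rho(D)\le\rho(K)-1=5$. The right side of~\eqref{eq-euler} is thus at most $2$, and the outer face of $D$ contributes $2$ to the left side. Hence all faces inside $K$ are $4$-faces, and $w$ lies on one of them.
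\end{proof}

\section{Graphs with a non-contractible triangle}\label{sec-tri}

We show that in a smallest counterexample to Theorem~\ref{thm-triangle}, every vertex on a $4$-face is within distance one of $T$. By Lemma~\ref{lemma-cover}, this accounts for all vertices, and such a graph is easy to color.

\begin{proof}[Proof of Theorem~\ref{thm-triangle}]
Let $G$ be a counterexample with $|V(G)|+|E(G)|$ minimum. Then every subgraph containing $T$ has $\rho\ge3$, and every proper subgraph containing $T$ is $3$-colorable. Hence all edges outside $T$ are essential, and $G=H\cup T$ for a $4$-critical graph $H$. Call a triangle or a link \emph{parallel} if it is homotopic to $T$.

Consider a $4$-face $v_1v_2v_3v_4$ with $v_1$ and $v_3$ non-adjacent. We form $G/v_1v_3$ so that the edges of $T$ are kept. Since $T$ does not contain both $v_1$ and $v_3$, the deflation is admissible by Lemma~\ref{lemma-defl}. Call it \emph{good} if its parallel triangles have a common edge.

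By minimality, a good deflation has a subgraph $X'\supseteq T$ with $\rho(X')\le2$, and $X'$ must contain $u$. Let $X$ be the subgraph of $G$ induced by the preimages of the vertices of $X'$. It has one more vertex than $X'$, and at least one more edge for each of $v_2$ and $v_4$ that it contains. So a good deflation yields a subgraph $X\subseteq G$ with
\begin{equation}\label{eq-lift}
T\subseteq X,\qquad v_1,v_3\in V(X),\qquad \rho(X)\le4-|V(X)\cap\{v_2,v_4\}|.
\end{equation}

\medskip\noindent(a) \emph{$T$ is the only parallel triangle of $G$.}

Suppose that $T=v_1v_2v_4$ and that $v_3v_2v_4$ is also parallel. The cycle $v_1v_2v_3v_4$ is null-homologous modulo $2$, hence contractible. Neither $v_2v_4$ nor an essential edge lies inside it, so it bounds a face $f$. Since $\rho(K_4)=2$, the vertices $v_1$ and $v_3$ are non-adjacent. The edge $v_2v_4$ and an arc across $f$ form a curve homotopic to $T$, and every link from $v_1$ to $v_3$ crosses this curve exactly once. So no such link is parallel, and $G/v_1v_3$ is good. Now~\eqref{eq-lift} gives $\rho(X)\le2$, a contradiction.

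\medskip\noindent(b) \emph{If $T\subsetneq X\subsetneq G$, then $\rho(X)\ge4$. No vertex outside $T$ has two neighbors in $T$.}

If $X$ has a non-contractible cycle not homotopic to $T$, then Corollary~\ref{cor-flat} gives $\rho(X)>\rho(G)\ge3$. Otherwise $X$ is planar and $T$ is its only triangle, so Observation~\ref{obs-planar} applies. A vertex with two neighbors in $T$ would span with $T$ a subgraph with $\rho\le3$. This subgraph would be $G$, and so $G=K_4$ and $\rho(G)=2$.

\medskip\noindent(c) \emph{If the boundary of a $4$-face has no chord, then it can be labelled so that some subgraph $X\supseteq T$ with $\rho(X)=4$ contains $v_1$ and $v_3$, but neither $v_2$ nor $v_4$.}

We first find a good deflation of the face $f$ in question. If one of the two pairs of opposite vertices has no parallel link, we identify that pair and use~(a). Otherwise, let $P$ be any parallel link from $v_1$ to $v_3$, and let $Q$ be one from $v_2$ to $v_4$. Lift $f$, $P$, and $Q$ to the cylinder associated with $T$. The two closed curves cross in $f$, so they meet again, in an inner vertex of both paths. This gives a triangle in the cylinder consisting of an edge of $f$, an end edge of $P$, and an end edge of $Q$. Its projection to the torus is parallel, so it is $T$.

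Now $T$ contains just one of $v_1$ and $v_3$, say $v_1$, and only one of its edges at $v_1$ is not on $f$. This edge therefore lies in $P$ for every choice of $P$, and $G/v_1v_3$ is good.

Take $X$ as in~\eqref{eq-lift}. It cannot contain both $v_2$ and $v_4$, since $\rho(X)\ge3$. Thus $T\subsetneq X\subsetneq G$, and the claim follows from~(b).

\medskip\noindent(d) \emph{No $4$-face shares an edge with $T$.}

For a face without a chord, this follows from~(c). If $v_1v_3$ is a chord, then the triangles $v_1v_2v_3$ and $v_1v_4v_3$ are homotopic, so by~(a) neither is parallel. If one of them shared an edge with $T$, its third vertex would contradict~(b).

\medskip\noindent(e) \emph{Every vertex of a $4$-face $f$ belongs to $T$ or has a neighbor in $T$.}

If $f$ has a chord, then the two triangles just mentioned both meet $T$, and we are done. Otherwise, take $X$ from~(c), and let $\gamma$ be the arc from $v_1$ to $v_3$ across $f$.

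The graph $X$ is connected. Indeed, the component containing $T$ has $\rho\ge3$, and any other component is disjoint from $T$, so it is planar and triangle-free and has $\rho\ge2$. If the drawing of $X$ is $2$-cell, then $\gamma$ separates $v_2$ from $v_4$ within a face of $X$. In that case $G-V(X)$ has at least two components, and Corollary~\ref{cor-flat} gives $\rho(G)\le2$. Hence one face $\Lambda$ of $X$ is an annulus, and $T$ is the only triangle of $X$.

Replace $\Lambda$ by two disks, obtaining a plane drawing of $X$. Since $\rho(X)=4$, the sum in~\eqref{eq-euler} is zero, and since $X$ is not bipartite, not all its terms are zero. Therefore one face has length three, one has length five, and the rest have length four. As $T$ is non-contractible, it is one of the two boundary walks of $\Lambda$. Let $K$ be the other one. The faces of $X$ in the torus other than $\Lambda$ are bounded by cycles of length four or five, so they are faces of $G$ by Corollary~\ref{cor-short}. In particular, $f\subseteq\Lambda$.

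The ends of $\gamma$ are non-adjacent, so they are not both on $T$. Suppose that $\gamma$ attaches to $K$ at both ends. Then $\gamma$ and a part $R$ of $K$ bound a disk containing one of $v_2$ and $v_4$, say $v_2$. Since $|K|\le5$, the part $R$ is a path of length two or three. Hence $v_2$ lies inside the cycle formed by $R$ and $v_1v_4v_3$, contrary to Corollary~\ref{cor-short}. So one of $v_1,v_3$ lies on $T$ and the other on $K$. In particular, $v_2$ and $v_4$ have a neighbor in $T$.

It remains to consider the vertices of $K$. By~(d), each edge of $T$ lies on $K$ or on a $5$-face of $X$ other than $\Lambda$. If $|K|=5$, there is no such face, and $K$ contains all three edges of $T$. If $|K|=4$, the $5$-face contains at most two edges of $T$, and $K$ contains another. In both cases every vertex of $K$ is within distance one of $T$. This proves~(e).

\medskip
Every $4$-face of $H$ is a face of $G$. Otherwise a part of $T$ would run through it between two of its vertices. These would be opposite, as $T$ is non-contractible, and one of the other two vertices of the face would contradict~(b). Let $F=G-V(T)$. By Lemma~\ref{lemma-cover}, (e), and~(b), each vertex of $F$ has exactly one neighbor in $T$. Hence $F$ has minimum degree at least two, and
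$$3\le\rho(G)=3+|V(F)|-|E(F)|.$$
It follows that $F$ is a disjoint union of cycles.

Color $T$. Each vertex of $F$ then has two available colors, and a cycle can be colored from such lists unless it is odd and all the lists are equal. So the vertices of some odd cycle of $F$ are all adjacent to the same vertex $t$ of $T$. Since the cycle is odd, it has consecutive vertices $x$ and $y$ such that the edges $tx$ and $ty$ leave $T$ on the same side. The triangle $txy$ meets $T$ only in $t$ and does not cross it. It is therefore parallel, contrary to~(a).
\end{proof}

\section{Small critical graphs}\label{sec-small}

To count $4$-faces, we need to exclude a few graphs with at most twelve vertices. We show that they quadrangulate the projective plane, and that this restricts their drawings in the torus.

The \emph{Grötzsch graph} $M$ consists of a $5$-cycle $w_0\ldots w_4$, vertices $u_i$ adjacent to $w_{i-1}$ and $w_{i+1}$ for $i\in\mathbb{Z}_5$, and a vertex $v$ adjacent to all $u_i$. It is not $3$-colorable, and it quadrangulates the projective plane with faces $vu_{i-1}w_iu_{i+1}$ and $u_iw_{i-1}w_iw_{i+1}$. Chvátal~\cite{chvatal} proved that $M$ is the unique smallest triangle-free $4$-chromatic graph, and the critical ones on twelve vertices are known from computer searches~\cite{jr,goedgebeur}. We prove what we need directly, by the usual method of deleting a vertex of maximum degree together with its neighbors.

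\begin{lemma}\label{lemma-small}
Let $G$ be a $4$-critical triangle-free graph with $n$ vertices and $\rho(G)\le2$. Then $n\ge11$. If $n\le12$ and $\rho(G)=2$, then $G$ can be drawn as a quadrangulation of the projective plane.
\end{lemma}
\begin{proof}
We can assume that $n\le12$ and $G\ne M$. Choose a vertex $v$ of maximum degree, and subject to that with the fewest neighbors of degree three. Since $\rho(G)\le2$ and $n\ge5$, we have $\deg v\ge4$. Let $N$ be the neighborhood of $v$ and let $F=G-N-v$. As $v$ could be given color $3$,
\begin{itemize}
\item[($*$)] in every $3$-coloring of $F$, some vertex of $N$ has neighbors of both colors $1$ and $2$.
\end{itemize}
In particular, $F$ has an odd cycle. It has at most seven vertices, and none of them is isolated, since no neighborhood is contained in $N$.

Suppose that $F$ has a $5$-cycle $Z=w_0\ldots w_4$. Let $P=V(F)\setminus V(Z)$, so $|P|\le2$. Say that $w_i$ is \emph{covered} if some vertex $u_i\in N$ is adjacent to both $w_{i-1}$ and $w_{i+1}$; such a vertex has no other neighbor in $Z$. Since $M\not\subseteq G$, some vertex of $Z$ is uncovered. For each uncovered $w_i$, the following hold.
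\begin{itemize}
\item[(A)] If $P$ is independent, then $w_i$ has a neighbor in $P$.
\item[(B)] Let $p\in P$ and $s=\pm1$. If $p$ is adjacent to neither $w_{i-s}$ nor $w_{i+2s}$, and no other vertex of $P$ is adjacent to $w_i$ or $w_{i-2s}$, then $p$ and $w_{i+s}$ have a common neighbor in $N$.
\end{itemize}
For (A), apply ($*$) to the coloring that uses $3$ on $P\cup\{w_i\}$ and alternates $1$ and $2$ on $Z-w_i$. For (B), apply it to the coloring that uses $1$ on $w_{i+s}$, uses $2$ on $w_{i-s}$, $w_{i+2s}$, and $p$, and uses $3$ elsewhere.

By (A), $P\ne\emptyset$. Hence, whether or not it has a $5$-cycle, $F$ has at least six vertices and at least six edges. In particular, $n\ge11$. From now on let $\rho(G)=2$, so that
$$|E(F)|=2n-2-\sum_{x\in N}\deg x.$$
If $\deg v\ge5$, then $n=12$, $\deg v=5$, and $|V(F)|=6$. If $\deg v=4$, then four vertices have degree three and at least seven have degree four, so $v$ has at most one neighbor of degree three. In that case $n=12$, $|V(F)|=7$, and $|E(F)|\le7$.

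\medskip\noindent\emph{Case 1: $\deg v=5$.} Let $P=\{p\}$.

Suppose that $p$ has two neighbors in $Z$, say $w_1$ and $w_4$. Then all vertices of $N$ have degree three, and $u_0$, $u_2$, and $u_3$ exist by (A). Each of $p$ and $w_0$ has a neighbor not adjacent to the other, and these are the remaining two vertices of $N$. Give color $3$ to $w_1$ and $w_4$, color $1$ to $w_2$, and color $2$ to $w_3$. Each of $p$ and $w_0$ has a single neighbor in $N$, and that neighbor sees just one of the vertices colored so far. So $p$ and $w_0$ can be colored from $\{1,2\}$ in violation of ($*$).

Hence $p$ has one neighbor in $Z$, say $w_0$, and only one vertex of $N$ has degree more than three. By (A), $N=\{u_1,u_2,u_3,u_4,x\}$ and $w_0$ is uncovered. By (B), $p$ has a common neighbor in $N$ with $w_1$, and a different one with $w_4$. It is not adjacent to both $u_2$ and $u_3$. So by symmetry, $p$ is adjacent to $u_2$ and $x$, and $x$ is adjacent to $w_4$. This determines $G$. To draw it, take the quadrangulation of $M$ with $u_0=x$, replace $w_1$ by $p$ in the two faces containing the edge $u_0w_1$, and add the face $w_0pu_2w_1$.

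\medskip\noindent\emph{Case 2: $\deg v=4$ and $F$ has a $5$-cycle.} Let $P=\{p,q\}$. At most two edges of $F$ lie outside $Z$.

Suppose that $F$ consists of $Z$ and the edge $pq$, and let $w_0$ be uncovered. By (B), each of $p,q$ has a common neighbor in $N$ with each of $w_1,w_4$. These four vertices are distinct, and none is adjacent to $w_0$. So $w_0$ has degree two, a contradiction.

Suppose that $F$ consists of $Z$ and a path $w_0pq$. As $\deg w_0\le4$, one of $w_1$ and $w_4$ is uncovered. Then (B) gives a common neighbor of $p$ and $w_0$, and thus a triangle.

Hence $p$ and $q$ are non-adjacent, and each has one neighbor in $Z$. Of the eleven edges between $N$ and $F$, at least four end in $P$, so at most three vertices of $Z$ are covered. By (A), exactly two are uncovered, namely the neighbors of $p$ and $q$. These two are adjacent, since if they were $w_1$ and $w_4$, then $w_1$ would be adjacent to $u_0$ and $u_2$ and have degree five. Say that $pw_2,qw_3\in E(G)$. Then $N=\{u_0,u_1,u_4,x\}$, where $x$ has at most one neighbor in $Z$.

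By (B), $p$ has common neighbors in $N$ with $w_1$ and $w_3$, and $q$ has common neighbors in $N$ with $w_2$ and $w_4$. As $\deg u_0\le4$, we can assume by symmetry that $u_0q\notin E(G)$. This forces the edges $xq$ and $xw_4$, and then $pu_0$, $pu_4$, and $qu_1$, which determines $G$. The non-neighbors of $w_0$ now induce the $7$-cycle $vu_0pw_2w_3qx$. We replace $v$ by $w_0$ and continue with Case~3.

\medskip\noindent\emph{Case 3: $\deg v=4$ and $F$ is a $7$-cycle.} Label its vertices $z_i$, for $i\in\mathbb{Z}_7$, so that $z_i$ is adjacent to $z_{i\pm3}$. Its independent sets are the subsets of the triples $\{z_{i-1},z_i,z_{i+1}\}$. Three vertices of $N$ are adjacent to such a triple, and the fourth has two neighbors in $F$.

Suppose that $z_0$ and $z_1$ have no common neighbor in $N$. Then only the fourth vertex can be adjacent to both $z_0$ and $z_2$, or to both $z_{-1}$ and $z_1$. By symmetry, $z_0$ and $z_2$ have no common neighbor in $N$. Using color $1$ on $z_0$, color $2$ on $z_1,z_2,z_3$, and color $3$ on $z_4,z_5,z_6$ violates ($*$).

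Hence each of the seven pairs $z_i,z_{i+1}$ has a common neighbor $x_i\in N$. Since $7=2+2+2+1$, the neighborhoods in $F$ of the vertices of $N$ are, up to rotation,
$$\{z_0,z_1,z_2\},\quad\{z_2,z_3,z_4\},\quad\{z_4,z_5,z_6\},\quad\{z_6,z_0\}.$$
The cycles $x_iz_iz_{i+4}z_{i+1}$ for $i\in\mathbb{Z}_7$ and $vx_{j-1}z_jx_j$ for $j\in\{0,2,4,6\}$ cover each edge twice and close up to a single disk around each vertex. They are the faces of a drawing in a surface of Euler characteristic $12-22+11=1$.
\end{proof}

The next proof starts from the identity that underlies the theorem of Youngs~\cite{youngs}.

\begin{lemma}\label{lemma-proj}
Let $G$ be a $4$-critical triangle-free graph with a $2$-cell drawing in the torus. If $G$ can also be drawn as a quadrangulation of the projective plane, then $S(G)$ is neither $\{5,5,5,5\}$ nor $\{6,5,5\}$.
\end{lemma}
\begin{proof}
Suppose otherwise. We reserve the word \emph{face} for the torus, and call the faces in the projective plane \emph{quadrangles}. If $G$ has $n$ vertices, then it has $2n-2$ edges, $n-1$ quadrangles, and $n-2$ faces.

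As $G$ is not bipartite, a cycle is contractible in the projective plane exactly when it is even. By Corollary~\ref{cor-short}, every $4$-cycle thus bounds a quadrangle. Let $U$ be the set of quadrangles whose boundary is not that of a $4$-face. Then $|U|=|S(G)|+1$. By Corollary~\ref{cor-short} again, the boundary of a member of $U$ is not null-homologous in the torus.

Orient the faces consistently and the quadrangles arbitrarily, and identify each with its boundary, viewed as an integer combination of oriented edges. The quadrangles are linearly independent. The faces sum to zero, and up to scaling this is their only linear dependence. Cutting the projective plane along the boundary of a $5$-face $Z$ yields a disk, and so
$$2Z=\sum_Q\varepsilon_Z(Q)\,Q,\qquad\varepsilon_Z(Q)\in\{1,-1\},$$
where $Q$ runs over all quadrangles.

For distinct $5$-faces $Z$ and $Z'$, let $U(Z,Z')$ be the set of those $Q\in U$ for which $\varepsilon_Z(Q)=\varepsilon_{Z'}(Q)$. Then $Z+Z'$ is a signed sum of the members of $U(Z,Z')$ and of some $4$-faces. The set $U(Z,Z')$ is non-empty, as otherwise we would have a dependence among the faces that omits a third face of length at least five. It does not consist of a single quadrangle, since that one would be null-homologous. Hence $|U(Z,Z')|\ge2$.

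Suppose that $G$ has four $5$-faces $Z_1,\ldots,Z_4$. Since the faces sum to zero, we have $\sum_i\varepsilon_{Z_i}(Q)=0$ for each $Q\in U$. So the sets $U(Z_1,Z_j)$ for $j=2,3,4$ are disjoint. This gives $|U|\ge6$, whereas $|U|=5$.

Suppose now that $S(G)=\{6,5,5\}$, with $5$-faces $Z$ and $Z'$. The difference $Z-Z'$ is a signed sum of some $4$-faces and of the members of $U\setminus U(Z,Z')$, of which there are at most two, as $|U|=4$. Thus a signed sum of at most two quadrangles equals $\sum_g a_g\,g$, where $g$ runs over the faces, $a_g\in\{-1,0,1\}$, $a_Z=1$, and $a_{Z'}=-1$. The absolute values of the coefficients of the edges in this expression add up to at most $8$.

On the other hand, they add up to $|B_1|+|B_{-1}|$, where $B_s$ is the set of edges that have a face with $a_g=s$ on exactly one side. Each $B_s$ is the sum modulo $2$ of a set of faces exactly one of which is odd. So it has an odd number of edges and all its degrees are even, and hence it contains an odd cycle. Therefore $|B_1|+|B_{-1}|\ge10$, a contradiction.
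\end{proof}

\section{Faces of $4$-critical triangle-free toroidal graphs}\label{sec-final}

We now return to triangle-free graphs. One deflation at a vertex of degree three brings us to the setting of Theorem~\ref{thm-triangle}.

\begin{proof}[Proof of Theorem~\ref{thm-density}]
Let $G$ be a counterexample with the fewest vertices. Since $\rho(G)>0$, some vertex $v_1$ has degree three. By Lemma~\ref{lemma-cover}, it lies on a $4$-face $v_1v_2v_3v_4$. Let $a$ be its third neighbor; as $G$ is triangle-free, $a\ne v_3$. The deflation $G'=G/v_1v_3$ is the graph $G-v_1+av_3$. It is admissible and not $3$-colorable, and all its triangles contain the edge $av_3$.

The graph $G'$ has a subgraph $X'$ with at least three vertices and $\rho(X')\le2$. If $G'$ has a triangle, this is Theorem~\ref{thm-triangle}. Otherwise, by minimality, any $4$-critical subgraph of $G'$ will do. Now $X=X'-av_3$ is a proper subgraph of $G$ with $\rho(X)\le3$. It is triangle-free, so by Observation~\ref{obs-planar} it is not planar. Corollary~\ref{cor-flat} gives $\rho(G)<\rho(X)\le3$, a contradiction.
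\end{proof}

The bound on representativity can be read off from known results on planar graphs with two precolored vertices, see~\cite{bkly}. It also follows at once from Theorem~\ref{thm-triangle}.

\begin{corollary}\label{cor-repr}
A triangle-free graph $G$ drawn in the torus with representativity at most $1$ is $3$-colorable.
\end{corollary}
\begin{proof}
Choose a non-contractible simple closed curve that meets $G$ in exactly one vertex $v$, and turn it into a triangle $T$ by adding two new vertices. This is the only triangle of $G\cup T$. If $G$ is not $3$-colorable, then Theorem~\ref{thm-triangle} gives a subgraph $X\supseteq T$ with $\rho(X)\le2$. Deleting the two new vertices leaves a subgraph of $G$ with $\rho\le1$. Cut it along the curve, splitting $v$ into two non-adjacent vertices. The result is a triangle-free planar graph with $\rho\le3$ that is not complete, contrary to Observation~\ref{obs-planar}.
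\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The representativity is at least $2$ by Corollary~\ref{cor-repr}, and in particular the drawing is $2$-cell. If all faces are even, then $G$ is isomorphic to $I_4$ by Theorem~\ref{thm-kt}. In that case $\rho(G)=0$, so $G$ is a quadrangulation with thirteen faces, and we are done.

Suppose that $G$ has an odd face, and thus at least two. By Theorem~\ref{thm-density},
$$\sum_f(|f|-4)=2\rho(G)\le4,$$
and hence $S(G)$ is $\{5,5\}$, $\{7,5\}$, $\{6,5,5\}$, or $\{5,5,5,5\}$.

Let $n=|V(G)|$. By Euler's formula, $G$ has $n-\rho(G)-|S(G)|$ faces of length four. If $|S(G)|=2$, then $n\ge11$ by Lemma~\ref{lemma-small}, and this number is at least $11-2-2=7$. Otherwise $\rho(G)=2$, and Lemmas~\ref{lemma-small} and~\ref{lemma-proj} give $n\ge13$. The number of $4$-faces is then at least $13-2-4=7$.
\end{proof}

\end{document}
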